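\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
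\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Two conjectures on singular symplectic varieties]{Counterexamples to two conjectures on singular symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Beckmann and Song that the roots of the Riemann--Roch polynomial of a symplectic orbifold form an arithmetic progression. We also disprove the conjecture of Liu, Liu and Xu that the base of a Lagrangian fibration on an irreducible symplectic variety is a finite group quotient of projective space. The counterexamples have dimensions $8$ and $10$. Both are terminalisations of finite symplectic quotients.
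\end{abstract}

\maketitle

\section*{Introduction}

The known hyper-K\"ahler manifolds have two closely related properties. Their Lagrangian fibrations have base $\PP^n$, and their Riemann--Roch polynomials are, up to a constant factor and a change of variable, the Hilbert polynomial of $\PP^n$~\cite{RO}. Each property has a conjectural extension to singular symplectic varieties. We show that both extensions fail.

\smallskip
Let $X$ be an irreducible symplectic orbifold of dimension $2n$, with Beauville--Bogomolov--Fujiki form $q_X$. Its Riemann--Roch polynomial is defined, using the orbifold Todd class, by
\[
\RR_X(q_X(\beta))=\int_X e^{\beta}\td(X),\qquad \beta\in H^2(X,\mathbb R).
\]
Jiang conjectured that, for a manifold, its roots are negative even integers in arithmetic progression~\cite[Conj.~1.3]{Jia}. Beckmann and Song found orbifolds with irrational roots, and conjectured that the rest of the pattern persists: $\RR_X$ should have $n$ distinct negative real roots in arithmetic progression~\cite{BS}. The symmetric square of a hyper-K\"ahler fourfold has double roots, so the substantial case is the one where $X^{\reg}$ is simply connected. We include this condition in the word \emph{irreducible}. Our first result is the following; see Proposition~\ref{prop:orbifold} and Theorem~\ref{thm:RR}.

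\begin{thmx}\label{thm:A}
There is a projective irreducible symplectic orbifold $X$ of dimension $8$, singular at exactly $496$ points of type $\CC^8/\{\pm1\}$, such that for a suitable positive scaling of $q_X$
\[
\RR_X(q)=\frac{2(q+4)^4-8(q+4)^2+3}{96}.
\]
The roots $-4\pm\sqrt{2\pm\sqrt{5/2}}$ are not in arithmetic progression. Hence the Beckmann--Song conjecture is false.
\end{thmx}

This orbifold also attains the Beckmann--Song upper bound for $b_2$, so that $c_2(X)$ lies in $\Sym^2H^2(X,\mathbb R)$; see Corollary~\ref{cor:c2}.

\smallskip
For a projective hyper-K\"ahler manifold, Hwang proved that a smooth base of a Lagrangian fibration is $\PP^n$~\cite{Hwa}, and the preprint~\cite{OAI} removes the smoothness assumption on the base. In the singular setting, Liu, Liu and Xu constructed a fibration over $\PP(1^{15},2^6,3)$. They conjectured that the base of any Lagrangian fibration on a projective irreducible symplectic variety is isomorphic to a quotient of $\PP^n$~\cite[Conj.~1.4]{LLX}. We take \emph{quotient} in its usual sense, as quotient by a finite group. Our second result is the following; see Theorem~\ref{thm:base}.

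\begin{thmx}\label{thm:B}
There is a projective $\QQ$-factorial terminal irreducible symplectic variety $Z$ of dimension $10$ with a Lagrangian fibration
\[
Z\to B=\PP(1^4,2^2)/G,\qquad G\cong(\ZZ/4)^2\rtimes\ZZ/3,
\]
such that $B$ is not isomorphic to $\PP^5/\Gamma$ for any finite group $\Gamma$.
\end{thmx}

\subsection*{The role of the weights}

Both failures come from coordinates of weight two on the base.

The orbifold $X$ is fibred over $\PP(1^4,2)$, and $\RR_X$ turns out to be the polynomial part of the Hilbert function of this space. The spacing of the roots depends on the constant term, to which every singular point contributes. We therefore need all the singularities of $X$. A Lefschetz formula on a K3 surface reduces this problem to theta characteristics on a curve of genus $4$, and gives the count $496=256+2\cdot120$.

For $Z$, the obstruction lies on the singular line of $\PP(1^4,2^2)$. If $B$ were a quotient of $\PP^5$, the classification of reflection groups would give a $G$-orbit of at most three points on this line. In our example every orbit has at least four.

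\subsection*{Relation to previous work}

We construct $X$ from the Prym involution of a Beauville--Mukai system. Fixed loci of such involutions were studied in~\cite{MT,ASF}, and for cubic surfaces by Matteini~\cite{Mtt}. The idea of terminalising the quotient is due to Carini~\cite{Car}, who obtains in this way irreducible symplectic varieties fibred over $\PP(1^n,2)$. Our $X$ is his construction for a cubic surface, with the Euler characteristic of the sheaves changed to zero so that a theta divisor exists. We use his observation that the strictly polystable sheaves are fixed by the involution. The local model for two stable summands and its resolution appear in~\cite[Ex.~5.4]{Car}, following work of Abuaf and Carini; see also~\cite{MRS}. The remaining singularities and the Riemann--Roch polynomial are not determined in~\cite{Car}. Computing such a polynomial by pushing forward a theta divisor is the method of R\'ios Ortiz~\cite{RO}.

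The variety $Z$ is built from a Weyl group quotient of an abelian variety, of the kind considered by Bryan, Donagi and Leung~\cite{BDL}. Its base is described using a theorem of Looijenga~\cite{Loo}, also obtained by Bernstein and Schwarzman.

\subsection*{Outline}

Section~\ref{sec:prelim} recalls the definitions and the Riemann--Roch formula for orbifolds. In Section~\ref{sec:prym} we find the local form and the fixed locus of the Prym involution. In Section~\ref{sec:eightfold} we construct $X$ and prove Theorem~\ref{thm:A}. Section~\ref{sec:base} proves Theorem~\ref{thm:B} and is independent of Sections~\ref{sec:prym} and~\ref{sec:eightfold}.

\subsection*{Notation and conventions}

The ground field is $\CC$, and $X^{\reg}$ is the smooth locus of $X$. A finite surjective morphism of normal varieties is \emph{quasi-\'etale} if it is \'etale in codimension one. A \emph{terminalisation} is a projective crepant birational morphism with terminal source. A \emph{reflection} is a non-trivial linear map of finite order that fixes a hyperplane pointwise. Exponents in a weighted projective space denote repeated weights.

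\section{Symplectic orbifolds and Riemann--Roch}\label{sec:prelim}

We fix our terminology and state two general results about orbifolds.

\begin{definition}
\begin{enumerate}
\item An \emph{irreducible symplectic variety} is a normal projective variety $X$ with canonical singularities and a symplectic form $\sigma$ on $X^{\reg}$, such that the pull-back of $\sigma$ generates the algebra of reflexive forms on every quasi-\'etale cover of $X$.
\item An \emph{irreducible symplectic orbifold} is a compact K\"ahler space $X$ with quotient singularities, singular in codimension at least $4$, such that $X^{\reg}$ is simply connected and $H^0(X^{\reg},\Omega^2)$ is spanned by a symplectic form.
\end{enumerate}
\end{definition}

In case (ii), the form $q_X$ and the polynomial $\RR_X(q)=A_0q^n+A_1q^{n-1}+\dots+A_n$ exist by~\cite{Men} and~\cite[\S3]{BS}. We have $A_0>0$. We also have $A_1\geq0$, by the Chern--Weil formula for $c_2$ of a Ricci-flat orbifold metric. Rescaling $q_X$ does not affect whether the roots are in arithmetic progression.

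\begin{theorem}[Kawasaki~\cite{Kaw}]\label{thm:kawasaki}
Let $X$ be an irreducible symplectic orbifold whose singularities are all of type $\CC^{2n}/\{\pm1\}$, and let $D$ be a Weil divisor. Put $s_x(D)=1$ if $D$ is Cartier at $x$, and $s_x(D)=-1$ otherwise. Then
\[
\chi(X,\sO_X(D))=\RR_X(q_X(D))+\frac1{2^{2n+1}}\sum_{x\notin X^{\reg}}s_x(D).
\]
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.1 and \S3]{BS}}]\label{thm:bound}
Let $X$ be an irreducible symplectic orbifold of dimension $2n\geq4$, and suppose that $r\coloneqq 2nA_0A_2/((n-1)A_1^2)<1$. Then
\[
b_2(X)\leq\frac1{1-r}-(2n-2),
\]
with equality if and only if $c_2(X)\in\Sym^2H^2(X,\mathbb R)$.
\end{theorem}

We will compare $\RR_X$ with the Hilbert function of $\PP(1^4,2)$.

\begin{lemma}\label{lem:hilbert}
For $j\geq0$, let $h(j)$ be the dimension of the space of forms of degree $j$ in $x_0,\dots,x_4$ that are even in $x_4$. Then
\[
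h(j)=p(j+3)+\frac{(-1)^j}{32},\qquad p(y)\coloneqq\frac{2y^4-8y^2+3}{96}.
\]
\end{lemma}

\begin{proof}
We have $h(j)-h(j-2)=\binom{j+3}3$ and $p(y)-p(y-2)=\binom y3$. The initial values are $h(0)=1$, $h(1)=4$, $p(3)=31/32$ and $p(4)=129/32$.
\end{proof}

\section{The Prym involution over a cubic surface}\label{sec:prym}

In this section we study the Prym involution on an eight-dimensional moduli space of sheaves. We attach a sign to each stable fixed sheaf. This sign determines both the local action at the singular points and the components of the fixed locus.

\subsection{The linear system}

Let $T\subset\PP^3$ be a smooth cubic surface and $\Delta\subset T$ a smooth quadric section, so that $\Delta$ is a canonical curve of genus $4$. Let $f\colon S\to T$ be the K3 double cover branched along $\Delta$, with involution $\iota$ and ramification curve $R$. We take the pair $(T,\Delta)$ very general. Then $\NS(S)=f^*\NS(T)$ has rank $7$; see~\cite[\S3.1]{Car}.

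Put $H\coloneqq-f^*K_T$. We have $H^2=6$ and $R\in|H|$. There are coordinates $x_0,\dots,x_4$ on $|H|\cong\PP^4$ in which $\iota$ changes the sign of $x_4$ only. The fixed locus consists of the point $R$ and the hyperplane $x_4=0$. This hyperplane parametrises the curves $f^*E$, where $E$ is a plane section of $T$. Plane sections of a smooth surface in $\PP^3$ are reduced, so the curves $f^*E$ are reduced too.

\begin{lemma}\label{lem:curves}
\begin{enumerate}
\item Suppose that $C_1+\dots+C_k\in|H|$, where $k\geq2$ and the $C_i$ are non-zero effective divisors. Then $C_i=f^*D_i$, where the $D_i$ are either a line and a coplanar conic, possibly reducible, or three distinct coplanar lines.
\item Exactly $120$ curves $C=f^*E$ are singular at every point of $C\cap R$. For each of them $E$ is smooth, $C$ is integral with three nodes, all on $R$, and the normalisation $\widetilde C$ is an \'etale double cover of $E$.
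\end{enumerate}
\end{lemma}

\begin{proof}
(i) The class of $C_i$ is $f^*D_i$, with $D_i$ of degree $1$ or $2$. In the decomposition
\[
H^0(S,f^*D_i)=H^0(T,D_i)\oplus H^0(T,D_i+K_T)
\]
the second summand vanishes, as $D_i+K_T$ has negative degree. So the $C_i$ are pull-backs of effective divisors whose sum is a plane section.

(ii) The condition says that the plane of $E$ cuts out on $\Delta$ a canonical divisor with no simple point. Curves of genus $4$ with a canonical divisor supported at $m$ points depend on at most $6+m$ parameters. Since $\Delta$ is general, $m\geq3$, and the divisor is $2(p_1+p_2+p_3)$ with the $p_i$ distinct. Such divisors correspond to the effective theta characteristics. On a general curve of genus $4$ these are the $120$ odd ones, and each has a single section.

Fix one of these planes. The cubics containing $\Delta$ cut out on it a linear system with base points $p_1,p_2,p_3$. Since $\Delta$ is smooth and is cut out by these cubics, some member is smooth at each $p_i$. By Bertini's theorem, $E$ is smooth for general $T$. Then $C$ has nodes over the $p_i$ and no other singularities, and $\widetilde C\to E$ is \'etale. Finally, $C$ is integral by (i).
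\end{proof}

Let $M$ be the moduli space of $H$-semistable sheaves on $S$ with Mukai vector $(0,H,0)$, and let $\pi\colon M\to|H|$ be the support morphism. The stable locus $M^s$ is smooth and symplectic of dimension $8$. For a pure one-dimensional sheaf $\sF$, set
\[
\tau\sF\coloneqq\mathcal{E}xt^1(\iota^*\sF,\sO_S)=(\iota^*\sF)^\vee[1],
\]
where $^\vee$ is the derived dual. This is an exact contravariant involution, compatible with flat families, and it changes the sign of $\chi$. It therefore preserves stability and semistability when $\chi=0$. We obtain the \emph{Prym involution} $\tau$ of $M$, which covers the action of $\iota$ on $|H|$.

\subsection{The sign of a fixed sheaf}

Let $\sF$ be pure of dimension one, and put $\mathscr K\coloneqq(\sF\otimes^{\mathbf L}\iota^*\sF)^\vee$. Adjunction gives
\[
\Ext^i(\sF,\tau\sF)=H^{i+1}(S,\mathscr K).
\]
Exchanging the two factors gives an $\iota$-linearisation of $\mathscr K$, and hence an involution $b\mapsto b^t$ of these groups. This is transposition of bilinear forms. In particular $(\alpha\circ a)^t=\tau(a)\circ\alpha^t$ for $\alpha\in\Hom(\sF,\tau\sF)$ and $a\in\Ext^i(\sF,\sF)$.

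Suppose that $\alpha$ is an isomorphism, and put $a^\dagger\coloneqq\alpha^{-1}\circ\tau(a)\circ\alpha$. The map $\dagger$ is a graded anti-automorphism of the Yoneda algebra. It preserves the trace $\Ext^2(\sF,\sF)\to H^2(S,\sO_S)$, because $\iota^*$ and the shift each change its sign. Dualising a first-order deformation replaces its cocycle by minus the transpose, so
\[
d\tau=-\dagger\quad\text{on }\Ext^1(\sF,\sF).
\]
It follows that $d\tau$ preserves the Mukai form $\sigma(a,b)=\tr(a\circ b)$; compare~\cite[\S3]{ASF}.

If moreover $\sF$ is stable, then $\alpha^t=\varepsilon(\sF)\alpha$ for a sign $\varepsilon(\sF)=\pm1$ that is independent of $\alpha$.

\begin{lemma}\label{lem:sign}
Let $\sF$ be a stable one-dimensional sheaf with an isomorphism $\alpha\colon\sF\to\tau\sF$.
\begin{enumerate}
\item We have $2+\tr\bigl(d\tau\mid\Ext^1(\sF,\sF)\bigr)=\varepsilon(\sF)\,c_1(\sF)\cdot H$.
\item Suppose that the Fitting support $C$ of $\sF$ is reduced, and view $\alpha$ as a pairing $\sF\otimes\iota^*\sF\to\omega_C$. Then $\varepsilon(\sF)=-1$ if and only if this pairing is $\iota$-equivariant for the natural linearisation of $\omega_C$.
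\end{enumerate}
\end{lemma}

\begin{proof}
Under the isomorphism $a\mapsto\alpha\circ a$, transposition corresponds to $\varepsilon(\sF)\dagger$. Since $\dagger$ is the identity on the lines $\Hom(\sF,\sF)$ and $\Ext^2(\sF,\sF)$, the Lefschetz number of $\mathscr K$ is
\[
\sum_i(-1)^i\tr\bigl(\iota\mid H^i(S,\mathscr K)\bigr)=-\varepsilon(\sF)(2+\tr d\tau).
\]
By the holomorphic Lefschetz formula~\cite[\S4]{AtS}, this number also equals
\[
\int_R\frac{\ch(\mathscr K^+-\mathscr K^-)\td(R)}{1+e^{-c_1(N_{R/S})}},
\]
where $\mathscr K^\pm$ are the eigencomplexes of $\mathscr K|_R$. These are the graded symmetric and exterior squares of $\sF^\vee|_R$. Their difference in $K$-theory is the Adams operation $\psi^2[\sF^\vee|_R]$, which has rank $0$ and degree $-2c_1(\sF)\cdot R$. The integral is therefore $-c_1(\sF)\cdot H$, proving (i).

For (ii), Grothendieck duality gives a natural identification
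\[
\Hom(\sF\otimes^{\mathbf L}\iota^*\sF,\omega_S[1])=\Hom_C(\sF\otimes\iota^*\sF,\omega_C),
\]
and the trivialisation $\sO_S\cong\omega_S$ is anti-invariant under $\iota$.
\end{proof}

\subsection{Local models}

We need two affine cones with an involution. Let $V$ be a symplectic vector space of dimension $4$, and let $V_1,V_2,V_3$ be symplectic planes. Define
\begin{align*}
Y_2&\coloneqq\{a\otimes b\in V\otimes V\mid\langle a,b\rangle=0\},\\
Y_3&\coloneqq\Bigl\{(a_i,b_i)_i\in\textstyle\bigoplus_{i=1}^3V_i^{\oplus2}\Bigm|\langle a_1,b_1\rangle=\langle a_2,b_2\rangle=\langle a_3,b_3\rangle\Bigr\}/\!\!/\mathbb T.
\end{align*}
Here $\mathbb T=\{g\in(\CC^*)^3\mid g_1g_2g_3=1\}$ acts by $(g_ia_i,g_i^{-1}b_i)$. In both cases $\tau$ exchanges the letters $a$ and $b$. Each cone is a torus quotient of a conical complete intersection that is smooth in codimension one. So both are normal varieties, of dimensions $6$ and $8$.

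\begin{proposition}\label{prop:local}
The locus $M\setminus M^s$ has dimension at most $2$ and is fixed pointwise by $\tau$. The formal germ of $(M,\tau)$ at any of its points is isomorphic to the germ at the origin of $Y_2\times\CC^2$ or of $Y_3$, where $\tau$ acts trivially on $\CC^2$.
\end{proposition}

\begin{proof}
Let $\sF=\sF_1\oplus\dots\oplus\sF_k$ be strictly polystable, with $\sF_i$ stable. By Lemma~\ref{lem:curves}, $k$ is $2$ or $3$, and the classes $c_1(\sF_i)=f^*D_i$ are distinct.

If $D_i$ is a line, then $\sF_i$ is rigid and is the only stable sheaf with its Mukai vector. If $D_i$ is a conic, the stable sheaves with that Mukai vector form an open subset of a K3 surface~\cite{Muk,Yos}. A general one is a degree zero line bundle $\sL$ on a genus one double cover of $\PP^1$. It satisfies $\iota^*\sL\cong\sL^{-1}$, so it is fixed by $\tau$. In both cases, as in~\cite[Prop.~4.5]{Car}, $\sF_i$ is fixed and $d\tau$ is the identity on $\Ext^1(\sF_i,\sF_i)$. Lemma~\ref{lem:sign}(i) now gives $\varepsilon(\sF_i)=1$ for every $i$. Hence there is a diagonal isomorphism $\alpha\colon\sF\to\tau\sF$ with $\alpha^t=\alpha$.

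Let $(\mathcal R,\mathfrak m)$ be the miniversal deformation ring of $\sF$, and let $A$ be the torus $\Aut(\sF)/\CC^*$. Apply~\cite{Rim} to the quotient of the moduli stack by $\tau$. This gives an action on $\mathcal R$ of the group generated by $A$ and the lift of $\tau$ defined by $\alpha$. The lift is an involution because $\alpha^t=\alpha$. The completed local ring of $M$ is $\mathcal R^A$.

By formality, $\mathcal R$ is $A$-equivariantly the completed local ring of the cone
\[
\{a\in\Ext^1(\sF,\sF)\mid a\circ a=0\};
\]
see~\cite{AS,BZ,BMM} and the account in~\cite[\S2.3]{Car}. To make this identification $\tau$-equivariant, average the Euler derivation of the cone with its $\tau$-conjugate. The resulting derivation commutes with $A$ and $\tau$, and acts as multiplication by $j$ on $\mathfrak m^j/\mathfrak m^{j+1}$. Its eigenspaces identify $\mathcal R$ equivariantly with the completion of its associated graded ring. So we may assume that $\tau$ acts on the cone by the linear map $d\tau$.

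For $i\neq j$, the space $V_{ij}\coloneqq\Ext^1(\sF_i,\sF_j)$ has dimension $2D_i\cdot D_j$. This is $4$ if $k=2$, and $2$ if $k=3$. The symplectic involution $d\tau$ exchanges $V_{ij}$ with its dual $V_{ji}$. Therefore $\langle a,b\rangle\coloneqq\sigma(a,d\tau(b))$ is a symplectic form on $V_{ij}$. We use $d\tau$ to identify $V_{ji}$ with $V_{ij}$.

The equations of the cone are $\sum_{j\neq i}\sigma(a_{ij},a_{ji})=0$ for each $i$, where $a_{ij}\in V_{ij}$. For $k=2$, take $V=V_{12}$. The quotient by $A$ is then $Y_2\times\CC^2$, the last factor coming from the conic. For $k=3$, take $(V_1,V_2,V_3)=(V_{23},V_{31},V_{12})$. The quotient is then $Y_3$.
\end{proof}

\begin{corollary}\label{cor:M}
The space $M$ is a normal projective variety. It has a resolution $M^+\to M$ by a hyper-K\"ahler manifold of $\mathrm{K3}^{[4]}$-type, in which the complement of $M^s$ has codimension at least $3$. The fibres of $\pi$ have dimension $4$, and their intersections with $M^s$ are Lagrangian.
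\end{corollary}

\begin{proof}
By Proposition~\ref{prop:local}, $M$ is normal and $M^s$ is dense. Tensoring by $\sO_S(H)$ changes the Mukai vector to the primitive vector $(0,H,6)$. For this vector and a generic polarisation near $H$, the moduli space $M^+$ is of $\mathrm{K3}^{[4]}$-type~\cite{Yos}. It has a morphism to $M$ that is an isomorphism over $M^s$~\cite[Prop.~2.5]{AS}. In particular $M$ is irreducible. The codimension bound follows from semismallness~\cite[Lemma~2.11]{Kal}. The last assertion follows from Matsushita's theorem~\cite{Mat}, applied to $M^+\to|H|$.
\end{proof}

\subsection{The fixed locus}

We can now list all the fixed points.

\begin{proposition}\label{prop:fixed}
The fixed locus $M^\tau$ is the disjoint union of:
\begin{enumerate}
\item an irreducible component $P$ of dimension $6$, which dominates the hyperplane $x_4=0$ and contains $M\setminus M^s$;
\item the $256$ theta characteristics of $R$;
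\item two points over each of the $120$ curves $C$ of Lemma~\ref{lem:curves}\textup{(ii)}, namely the sheaves $\nu_*\sL$, where $\nu\colon\widetilde C\to C$ is the normalisation and $\sL$ lies in the kernel of $\Nm\colon\Pic^0(\widetilde C)\to\Pic^0(E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The fixed locus in $M^s$ is smooth and symplectic. By Lemma~\ref{lem:sign}(i), the trace of $d\tau$ at a fixed point is $4$ if $\varepsilon=1$, and $-8$ if $\varepsilon=-1$. The component through that point has dimension $6$ or $0$, respectively.

A symplectic sixfold contains no isotropic fourfold. By Corollary~\ref{cor:M}, every six-dimensional component therefore dominates the hyperplane $x_4=0$. Over a smooth curve $C=f^*E$, the fixed points are the $\sL\in\Pic^3(C)$ with $\sL\otimes\iota^*\sL\cong\omega_C=f^*\sO_E(1)$. Since $C\to E$ is ramified, $f^*$ is injective and $\ker\Nm$ is connected. So these points form the irreducible threefold $\Nm^{-1}(\sO_E(1))$. Hence there is exactly one six-dimensional component $P$. In each local model, the locus $a=b$ is fixed and has dimension $6$. Thus $P$ contains $M\setminus M^s$.

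It remains to find the stable fixed sheaves with $\varepsilon=-1$. Over $R$ the involution is $\sL\mapsto\omega_R\otimes\sL^{-1}$, which gives (ii).

Let $\sF$ be a stable fixed sheaf on $C=f^*E$, and suppose that it is locally free on $C$ at some $x\in C\cap R$. Then $\iota$ acts trivially on the fibre of $\sF\otimes\iota^*\sF$ at $x$. It acts by $-1$ on the fibre of $\omega_C=(\omega_S\otimes f^*\sO_T(E))|_C$. By Lemma~\ref{lem:sign}(ii), $\varepsilon(\sF)=1$.

So if $\varepsilon(\sF)=-1$, then $C$ is one of the $120$ curves, and $\sF$ is locally free at none of its nodes. Thus $\sF=\nu_*\sL$ with $\sL\in\Pic^0(\widetilde C)$. By duality for $\nu$ and Lemma~\ref{lem:sign}(ii), such a sheaf is fixed with sign $-1$ exactly when $\sL\otimes\iota^*\sL\cong\omega_{\widetilde C}$ equivariantly. Descending along the \'etale cover $\widetilde C\to E$, this says that $\Nm\sL\cong\omega_E\cong\sO_E$. The norm is an isogeny of degree $2$, which gives (iii).
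\end{proof}

\section{The eightfold and its Riemann--Roch polynomial}\label{sec:eightfold}

We now resolve $M/\langle\tau\rangle$ along the image of $P$ by a single blow-up. We then compute the Riemann--Roch polynomial of the resulting orbifold from the theta divisor.

\subsection{Blowing up the fixed scheme}

The fixed scheme of an involution on an affine variety is defined by the ideal generated by the anti-invariant functions.

\begin{lemma}\label{lem:blowup}
Let $Y$ be $Y_2$ or $Y_3$, and let $\widehat Y$ be its blow-up along the fixed scheme of $\tau$. Then $\widehat Y/\langle\tau\rangle$ is smooth, and its fibre over the vertex has codimension at least $2$.
\end{lemma}

\begin{proof}
For $Y_2$, the ideal is generated by the entries of $a\wedge b$. So $\widehat Y_2$ consists of the pairs $(\Lambda,z)$, where $\Lambda\subset V$ is a Lagrangian plane and $z\in\Lambda\otimes\Lambda$ has determinant zero. The symmetric part of $z$ determines its skew part up to sign. The quotient is thus the vector bundle with fibres $\Sym^2\Lambda$ over the Lagrangian Grassmannian of $V$. The fibre over the vertex is the zero section.

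The coordinate ring of $Y_3$ is generated by $m\coloneqq\langle a_i,b_i\rangle$ and the entries of
\[
N_i\coloneqq a_i\otimes b_i+b_i\otimes a_i,\qquad Q^\pm\coloneqq a_1\otimes a_2\otimes a_3\pm b_1\otimes b_2\otimes b_3.
\]
The ideal of the fixed scheme is generated by $m$ and the eight entries of $Q^-$. We show that each of the nine corresponding charts has quotient $\CC^8$.

\smallskip
\emph{The chart of $m$.} Here we adjoin the eight $\tau$-invariant entries of $\Psi\coloneqq Q^-/m$. Contracting $\Psi\otimes\Psi$ with the symplectic forms of $V_2$ and $V_3$ gives $-N_1$, and similarly for $N_2$ and $N_3$. View $N_1$ as the endomorphism $v\mapsto\langle v,b_1\rangle a_1+\langle v,a_1\rangle b_1$ of $V_1$. Then $N_1a_1=ma_1$ and $N_1b_1=-mb_1$, so
\[
N_1^2=m^2\,\mathrm{id},\qquad Q^+=(N_1\otimes1\otimes1)\Psi.
\]
The ring of the chart is therefore $\CC[\Psi]\oplus m\,\CC[\Psi]$. Its invariant ring $\CC[\Psi]$ has eight generators and dimension $8$, so it is a polynomial ring. The fibre over the vertex lies in the locus $N_1=0$. This has codimension at least $2$, because the diagonal entries of $N_1$ are, up to scalars, $2\times2$ determinants in disjoint sets of variables.

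\smallskip
\emph{The chart of an entry of $Q^-$.} Write $a_i=(s_i,s_i')$ and $b_i=(t_i,t_i')$ in symplectic bases, so that $m=s_it_i'-s_i't_i$. By symmetry it suffices to treat the entry $\delta\coloneqq s_1s_2s_3-t_1t_2t_3$. For $\{i,j,k\}=\{1,2,3\}$ set
\[
z\coloneqq\frac m\delta,\qquad w_i\coloneqq\frac{s_i's_js_k-t_i't_jt_k}{\delta}.
\]
These functions are regular on the chart and invariant under $\mathbb T$ and $\tau$. Expanding the right-hand sides gives
\[
s_i'=s_iw_i+z\,t_jt_k,\qquad t_i'=t_iw_i+z\,s_js_k.
\]
Hence every function on $Y_3$ belongs to the ring
\[
\CC[s_i,t_i,w_i,z]^{\mathbb T}=\mathcal D\oplus\delta\mathcal D,
\]
where
\[
\mathcal D\coloneqq\CC[s_1t_1,\,s_2t_2,\,s_3t_3,\,s_1s_2s_3+t_1t_2t_3,\,w_1,w_2,w_3,\,z].
\]
The entries of $Q^-$ are anti-invariant, so they lie in $\delta\mathcal D$. The ring of the chart is thus contained in $\mathcal D\oplus\delta\mathcal D$. It contains $\delta$ and the generators of $\mathcal D$, so the two rings are equal. The invariant ring $\mathcal D$ again has eight generators and dimension $8$. The fibre over the vertex lies in the locus $s_1t_1=s_2t_2=s_3t_3=0$, which has codimension $3$.
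\end{proof}

Give $P$ its scheme structure as an open and closed subscheme of the fixed scheme $M^\tau$, and define
\[
\widehat M\coloneqq\mathrm{Bl}_PM,\qquad X\coloneqq\widehat M/\langle\tau\rangle.
\]
The support morphism induces a fibration $X\to|H|/\langle\iota\rangle=\PP(1^4,2)$.

\begin{proposition}\label{prop:orbifold}
The variety $X$ is a projective irreducible symplectic orbifold of dimension $8$, with $\chi(X,\sO_X)=5$. Its singular locus consists of $496$ points of type $\CC^8/\{\pm1\}$.
\end{proposition}

\begin{proof}
Along $P\cap M^s$ the quotient $M/\langle\tau\rangle$ has transverse $A_1$-singularities, and $X$ is their minimal resolution. So $X$ is smooth and symplectic there. Blow-ups and finite quotients commute with passing to completions. By Proposition~\ref{prop:local} and Lemma~\ref{lem:blowup}, $X$ is therefore also smooth over $M\setminus M^s$, and the locus lying over $M\setminus M^s$ has codimension at least $2$. The symplectic form extends across this locus and remains non-degenerate. The $256+240$ isolated points of Proposition~\ref{prop:fixed} give the stated singularities.

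By Corollary~\ref{cor:M}, the complement of $M^\circ\coloneqq M\setminus M^\tau$ in $M^+$ has codimension $2$. Hence $M^\circ$ is simply connected, and its algebra of holomorphic forms is $\CC[\sigma]$. The open subset $M^\circ/\langle\tau\rangle\subset X^{\reg}$ has fundamental group $\ZZ/2$. This group is generated by a loop around the exceptional divisor, since $\widehat M\to X$ is branched along that divisor. So $X^{\reg}$ is simply connected. Its algebra of holomorphic forms is also $\CC[\sigma]$, and Hodge symmetry for orbifolds gives $\chi(X,\sO_X)=5$.
\end{proof}

\subsection{The theta divisor}

Consider the line bundle $\det\mathbf R\Gamma(S,\sF)^{-1}$ on the moduli stack. Every stable summand of a polystable sheaf has $\chi=0$, so stabilisers of closed points act trivially on it. It therefore descends to a line bundle $\Theta$ on $M$. Its canonical section $\theta$ vanishes exactly where $h^0(\sF)\neq0$.

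Serre duality gives $\mathbf R\Gamma(\tau\sF)\cong\mathbf R\Gamma(\sF)^\vee[-1]$ in families, so $\tau$ preserves the divisor of $\theta$. We linearise $\Theta$ so that $\theta$ is invariant. We linearise $\sO_{|H|}(1)$ so that $x_0,\dots,x_3$ are invariant, and put $\Theta(k)\coloneqq\Theta\otimes\pi^*\sO(k)$.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item The line bundle $\Theta(k)$ is ample for $k\gg0$.
\item The involution acts trivially on the fibres of $\Theta(k)$ along $P$.
\item It acts by opposite signs on the fibres of $\Theta(k)$ at the two points of each pair in Proposition~\ref{prop:fixed}\textup{(iii)}.
\item There is an integer $e\geq0$ such that $\dim H^0(M,\Theta(k))^\tau=h(k+e)$ for all $k\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $u\in K(S)$, write $\lambda(u)=\det\mathbf R\Gamma(\sF\otimes^{\mathbf L}u)$. In Simpson's construction~\cite[\S1]{Sim}, $M$ is polarised by a power of $\lambda(u)$ for
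\[
u=a[\sO(bH)]-b[\sO(aH)]=(a-b)[\sO_S]+\tfrac12ab(b-a)[\sO_{H\cap H'}],\qquad b\gg a\gg0,
\]
where $H\cap H'$ is the intersection of two general members of $|H|$. We have $\lambda(\sO_S)=\Theta^{-1}$, and $\lambda(\sO_x)=\pi^*\sO(1)$ for every $x\in S$. So some $\Theta(k)$ is ample, and then so are all later ones.

For (ii) and (iii) we may take $k=0$, since $\iota$ acts trivially on the fibres of $\sO(1)$ along $x_4=0$.

(ii) Let $C=f^*E$ be smooth. Effective divisors on $C$ with norm in $|\sO_E(1)|$ form a family of dimension $2$, whereas $\Nm^{-1}(\sO_E(1))$ has dimension $3$. So the invariant section $\theta$ does not vanish identically on $P$. The claim follows because $P$ is connected.

(iii) The involution $\iota$ is a translation of the genus one curve $\widetilde C$, so it acts trivially on $\Pic^0(\widetilde C)$. The morphism $\nu_*\colon\Pic^0(\widetilde C)\to M$ therefore intertwines $-1$ and $\tau$. The pull-back of $\theta$ has a simple zero at the origin and no other zero. Since it is invariant, the sign is $-1$ at the origin and $+1$ at the other point of $\ker\Nm$.

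(iv) On a general fibre $\Pic^3(C)$, the bundle $\Theta$ is a principal polarisation. So $\pi_*\Theta$ has rank one. It is reflexive, because $M$ is normal and $\pi$ is equidimensional. Hence $\pi_*\Theta\cong\sO(e)$, and $\theta$ corresponds to a form $g$ of degree $e$. The sections of $\Theta(k)$ are the products $\theta\cdot\pi^*(\varphi/g)$, where $\varphi$ is a form of degree $k+e$. The divisor of $g$ is $\iota$-invariant, so $g$ is even or odd in $x_4$. By the proof of (ii), $x_4$ does not divide $g$. Thus $g$ is even, and the invariant sections are those with $\varphi$ even.
\end{proof}

\subsection{The Riemann--Roch polynomial}

Together with Proposition~\ref{prop:orbifold}, the next result proves Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:RR}
After multiplying $q_X$ by a positive constant, we have
\[
\RR_X(q)=p(q+4)=\frac{q^4}{48}+\frac{q^3}3+\frac{23q^2}{12}+\frac{14q}3+\frac{129}{32}.
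\]
The roots of $\RR_X$ are not in arithmetic progression.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:theta}(ii), the pull-back of $\Theta(k)$ to $\widehat M$ descends to a line bundle on $X^{\reg}$. This defines Weil divisor classes $D_k=D_0+kF$ on $X$, where $F$ comes from $\pi^*\sO(1)$. At a singular point $x$, the number $s_x(D_k)$ is the sign by which $\tau$ acts on the corresponding fibre of $\Theta(k)$.

For $k\gg0$, the class $D_k$ is the pull-back of an ample $\QQ$-divisor on $M/\langle\tau\rangle$, so it is nef and big. Kawamata--Viehweg vanishing for $\QQ$-Cartier Weil divisors gives
\[
\chi(X,\sO_X(D_k))=h^0(X,\sO_X(D_k))=\dim H^0(M,\Theta(k))^\tau=h(k+e).
\]
We compare this with Theorem~\ref{thm:kawasaki}. The contributions of the $240$ singular points over $x_4=0$ cancel in pairs, by Lemma~\ref{lem:theta}(iii). The involution acts by $-1$ on the fibre of $\sO(1)$ at $R$, so the $256$ points over $R$ contribute a constant multiple of $(-1)^k$. Equating polynomial parts and using Lemma~\ref{lem:hilbert}, we obtain the identity of polynomials in $k$
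\[
\RR_X(q_X(D_0+kF))=p(k+e+3).
\]
Both $\RR_X$ and $p$ have degree $4$, so $q_X(D_0+kF)$ has degree one in $k$. Its slope is positive, because $D_k$ is nef for large $k$. Rescale $q_X$ to make the slope $1$. Then $\RR_X(q)=p(q+y_0)$ for some real number $y_0$.

To find $y_0$, apply Theorem~\ref{thm:kawasaki} to $D=0$:
\[
p(y_0)=5-\frac{496}{512}=\frac{129}{32}.
\]
This equation is equivalent to $(y_0^2-16)(y_0^2+12)=0$. Since $A_1=y_0/12$ is non-negative, $y_0=4$.

The roots of $p$ are symmetric about $0$, and their squares are $(4\pm\sqrt{10})/2$. If they were in arithmetic progression, they would be $\pm s$ and $\pm3s$, and the ratio of the two squares would be $9$. The actual ratio is $(13+4\sqrt{10})/3$, which is irrational.
\end{proof}

\begin{corollary}\label{cor:c2}
We have $b_2(X)=18$ and $c_2(X)\in\Sym^2H^2(X,\mathbb R)$.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:bound} we have $r=23/24$, so $b_2(X)\leq18$. The dominant rational map $M^+\dashrightarrow X$ identifies the rational transcendental Hodge structures of $X$ and $M^+$, as both are irreducible. That of $M^+$ is the transcendental Hodge structure of $S$~\cite{Yos}, which has rank $15$. The classes $D_0$, $F$ and the exceptional divisor are linearly independent. Hence $b_2(X)\geq18$, and equality holds in Theorem~\ref{thm:bound}.
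\end{proof}

\begin{remark}[Reality of the roots]
The roots of $\RR_X$ are real, negative and distinct. Theorem~\ref{thm:A} does not decide whether this weaker property holds for every irreducible symplectic orbifold, and it does not affect Jiang's conjecture for manifolds.
\end{remark}

\section{A base that is not a quotient of projective space}\label{sec:base}

This section proves Theorem~\ref{thm:B}. We first give a necessary condition for a quotient of $\mathbf P\coloneqq\PP(1^4,2^2)$ to be a quotient of $\PP^5$. We then construct a Lagrangian fibration whose base violates it. Let $L\cong\PP^1$ be the singular locus of $\mathbf P$, on which the four coordinates of weight one vanish.

\subsection{An obstruction from reflection groups}

We use the following consequence of the Shephard--Todd classification~\cite{ST}: \emph{if the largest degree of an irreducible finite reflection group is repeated, then the group has rank $2$.} Indeed, the degrees of $G(m,d,n)$ are $m,2m,\dots,(n-1)m$ and $nm/d$, and for $n\geq3$ the largest of these occurs once. The symmetric groups and the exceptional groups of rank at least $3$ have distinct degrees.

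\begin{proposition}\label{prop:obstruction}
Let $G\subset\Aut(\mathbf P)$ be a finite group acting freely in codimension one. If $\mathbf P/G\cong\PP^5/\Gamma$ for a finite group $\Gamma$, then $G$ has an orbit of at most three points on $L$.
\end{proposition}

\begin{proof}
We may assume that $\Gamma\subset\mathrm{PGL}(V)$, where $V=\CC^6$. Let $\widehat\Gamma\subset\mathrm{GL}(V)$ be its full preimage, and let $N$ be the normal subgroup generated by the reflections in $\widehat\Gamma$. An element of $\Gamma$ has at most one lift that is a reflection. So $N$ has finitely many generators, each of finite order. Then $\det(N)$ is finite, and hence so is $N$. By the Chevalley--Shephard--Todd theorem, $\CC[V]^N=\CC[f_1,\dots,f_6]$ with $f_i$ homogeneous. Write $\deg f_i=ka_i$, where $\gcd(a_1,\dots,a_6)=1$. Then
\[
\mathbf P'\coloneqq\PP^5/N=\PP(a_1,\dots,a_6).
\]

We claim that these weights are well formed. Suppose that a prime $\ell$ divides $a_2,\dots,a_6$. A scalar $\zeta$ of order $k\ell$ then fixes $f_2,\dots,f_6$ but not $f_1$. It fixes the divisor $f_1=0$ of $V/N$ pointwise. So some element of the coset $N\zeta$ fixes a hypersurface of $V$ pointwise. That element is a reflection or the identity, and hence $\zeta\in N$. This contradicts $\zeta^*f_1\neq f_1$.

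An element of $\Gamma$ that fixes a divisor pointwise lifts to $N$. So $\mathbf P'\to\PP^5/\Gamma$ is a quasi-\'etale Galois cover, as is $\mathbf P\to\mathbf P/G$. The smooth locus of a well-formed weighted projective space is simply connected. Both covers therefore restrict to the universal cover of the smooth locus of the common quotient. It follows that $\mathbf P'\cong\mathbf P$, with $G$ acting as the image of $\widehat\Gamma$. Well-formed weights are determined by the Cox ring, so we may order the $f_i$ to have degrees $k,k,k,k,2k,2k$. The line $L$ is then given by $f_1=\dots=f_4=0$.

Write $N=\prod N_j$ and $V=V^N\oplus\bigoplus V_j$, where $N_j$ is an irreducible reflection group on $V_j$. Choose the $f_i$ to be linear coordinates on $V^N$ and basic invariants of the factors. The group $\widehat\Gamma$ permutes the $V_j$.

If $f_5$ and $f_6$ belong to different factors, then $\widehat\Gamma$ permutes them up to scalars, modulo $(f_1,\dots,f_4)$. So $G$ preserves the pair of coordinate points of $L$.

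Otherwise they belong to one factor $N_j$, whose largest degree is repeated. Then $V_j$ has dimension $2$ and is preserved by $\widehat\Gamma$, and $L\cong\PP(V_j)/N_j$ equivariantly. Since $N_j$ is irreducible, its image in $\mathrm{PGL}_2$ is not cyclic. So $\PP(V_j)\to L$ has exactly three branch points, and $G$ permutes them.
\end{proof}

\subsection{The construction}

Let $\omega$ be a primitive cube root of unity, and let $E\coloneqq\CC/\ZZ[\omega]$. Let $Q\subset\ZZ^5$ be the root lattice $D_5$, consisting of the vectors with even coordinate sum, and let $W$ be its Weyl group. The dual lattice is $Q^\vee=\ZZ^5+\ZZ(\frac12,\dots,\frac12)$. Put
\[
J\coloneqq E\otimes Q,\qquad K\coloneqq\ker(J\to E\otimes Q^\vee)\cong(\ZZ/4)^2.
\]
Thus $K$ is the common kernel of the maps $(\beta,-)\colon J\to E$ for $\beta\in Q$, and $W$ fixes $K$ pointwise. The group
\[
\widetilde G\coloneqq W\times G,\qquad G\coloneqq K\rtimes\langle\omega\rangle,
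\]
acts faithfully on $J$, with $K$ acting by translations.

We let $\widetilde G$ act on $J\times J$ as follows: $W$ acts diagonally, $K$ translates the first factor, and $\omega$ acts by $(\omega,\omega^{-1})$. The inner product of $Q$ defines an invariant symplectic form $\sigma=\sum dz_i\wedge dz_i'$. By~\cite[Cor.~1.4.3]{BCHM} there is a $\QQ$-factorial terminalisation
\[
Z\to(J\times J)/\widetilde G.
\]
The first projection induces a morphism $Z\to B\coloneqq J/\widetilde G$. Its general fibre is a copy of the second factor $J$, so it is a Lagrangian fibration.

\begin{lemma}\label{lem:reflections}
Suppose that $g\in\widetilde G\setminus\{1\}$ fixes pointwise a divisor of $J$, or a subvariety of codimension $2$ of $J\times J$. Then $g$ is a reflection in $W$.
\end{lemma}

\begin{proof}
The tangent representations of the two factors are dual to each other. So in either case the linear part $\omega^jw$ of $g$ on $J$ has eigenvalue $1$ with multiplicity at least $4$. Since $w$ is a real $5\times5$ matrix, this forces $\omega^j=1$. Non-trivial translations have no fixed points, so $w$ is the reflection $s_\alpha$ in a root $\alpha$. As $g$ has a fixed point, its translation part $\kappa\in K$ lies in $(1-s_\alpha)J$. Thus $\kappa=x\otimes\alpha$ for some $x\in E$. Choose a root $\beta$ with $(\beta,\alpha)=1$. Then $x=(\beta,\kappa)=0$.
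\end{proof}

\begin{proposition}\label{prop:Z}
The variety $Z$ is an irreducible symplectic variety.
\end{proposition}

\begin{proof}
Since the terminalisation is crepant, $\sigma$ induces a symplectic form on $Z^{\reg}$. Let $U\subset(J\times J)/\widetilde G$ be the image of the open set of points whose stabiliser is trivial or generated by one reflection of $W$. It has transverse $A_1$-singularities, and its preimage $Z^\circ\subset Z$ is their minimal resolution~\cite[Prop.~3.7]{BGMM}.

The fundamental group of $U^{\reg}$ is the group $\Pi$ of all lifts of elements of $\widetilde G$ to $\CC^{10}$. Passing from $U^{\reg}$ to $Z^\circ$ kills the loops around the exceptional divisors. These loops are the lifts of the $s_\alpha$ that have a fixed point. They include $s_\alpha$ composed with translation by $\gamma\otimes\alpha$, for every $\gamma\in H_1(E\times E,\ZZ)$. Since the roots span $Q$, they generate $H_1(J\times J,\ZZ)\rtimes W\subset\Pi$. Therefore $\pi_1(Z^\circ)\cong G$, and the universal cover of $Z^\circ$ is birational to $(J\times J)/W$.

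Let $Z'\to Z$ be a quasi-\'etale cover. It is \'etale over $Z^\circ$ by purity of the branch locus, so there is a dominant rational map $(J\times J)/W\dashrightarrow Z'$. The variety $Z'$ is klt, so its reflexive forms extend to a resolution~\cite[Thm.~1.4]{GKKP}. They therefore pull back injectively to $W$-invariant holomorphic forms on $J\times J$. By a theorem of Steinberg, the exterior powers of the reflection representation of $W$ are irreducible and pairwise non-isomorphic~\cite[Ch.~V, \S2, Ex.~3]{Bou}. They are also self-dual. So the invariant forms are spanned by $1,\sigma,\dots,\sigma^5$.
\end{proof}

\subsection{The action on the singular line}

By Looijenga's theorem~\cite{Loo}, $J/W$ is a weighted projective space whose weights are the labels of the affine Dynkin diagram of $D_5$. That is, $J/W\cong\mathbf P$, and so $B\cong\mathbf P/G$. The following result completes the proof of Theorem~\ref{thm:B}.

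\begin{theorem}\label{thm:base}
The base $B$ is not isomorphic to $\PP^5/\Gamma$ for any finite group $\Gamma$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reflections}, $G$ acts on $\mathbf P$ freely in codimension one. By Proposition~\ref{prop:obstruction}, it suffices to show that every $G$-orbit on $L$ has at least four points.

The inclusion $Q\subset\ZZ^5$ gives an isogeny $J\to E^5$ of degree $4$, which maps $K$ onto the diagonal copy of $E[2]$. It induces a finite $G$-equivariant morphism
\[
\rho\colon\mathbf P\to\Sym^5(E/\{\pm1\}).
\]
Here $G$ acts on $E/\{\pm1\}\cong\PP^1$ through a faithful action of $E[2]\rtimes\langle\omega\rangle\cong\mathfrak A_4$. The orbits of this action have $4$, $6$ or $12$ points.

Write $E[2]=\{e_1,\dots,e_4\}$, and let $x\in E\setminus E[2]$. The stabiliser in $W$ of $(e_1,\dots,e_4,x)\in E^5$ is the group of even sign changes of the first four coordinates. This group has order $8$ and contains no reflection. It permutes the four preimages of the point in $J$. Each preimage therefore has a non-trivial stabiliser containing no reflection, and maps to a singular point of $\mathbf P$.

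Since $L$ is an irreducible curve, it follows that $\rho$ maps $L$ onto the curve
\[
\bigl\{[e_1]+\dots+[e_4]+[x]\bigm|x\in E\bigr\},
\]
which is $G$-equivariantly isomorphic to $E/\{\pm1\}$. So every orbit on $L$ maps onto an orbit with at least four points.
\end{proof}

\begin{remark}[Non-Galois covers]
The composition $\PP^5\to\mathbf P\to B$ is finite and surjective. Theorem~\ref{thm:B} therefore does not contradict the weaker statement that a base is the image of a finite morphism from $\PP^n$. It shows that this morphism cannot always be chosen to be Galois.
\end{remark}

\end{document}
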